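# Deterministic Girth Approximation without Logarithmic Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

We approximate the girth $g$ of an undirected graph with $n$ vertices, $m$ edges, and nonnegative real edge lengths. For every fixed integer $k\ge2$, we find a cycle of length at most $\frac{2k}{3}g$ deterministically in $O(m+n^{1+2/k})$ time. This improves the $O((m+n^{1+2/k})k\log n)$ bound of Kadria [2026], and it is also faster than the known randomized algorithms. For arbitrary $k$, the running time is $O(m+n^{1+2/k}\min\{k,\lceil(\log n)/k\rceil\})$, which is linear for logarithmic stretch.

For sparse graphs we improve the exponent. For every real $\alpha\ge2$, we obtain stretch $\alpha$ deterministically in $\tilde O(m+(mn)^{\alpha/(2\alpha-2)})$ time. At $\alpha=2k/3$, this is polynomially smaller than $n^{1+2/k}$ whenever $m\le n^{1+1/k-6/k^2-\varepsilon}$.

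The main idea is to build the balls of the Thorup–Zwick hierarchy from non-backtracking walks, which can be selected in constant time each without being sorted.

## 1 Introduction

Let $G=(V,E,\ell)$ be a simple undirected graph with $n$ vertices, none of them isolated, and $m$ edges of nonnegative real length. Its *girth* $g$ is the length of its shortest cycle. An algorithm has *stretch* $\alpha$ if the cycle it outputs has length at most $\alpha g$.

Near-quadratic approximation algorithms for weighted graphs were given by Lingas and Lundell [LL09] and by Roditty and Tov [RT13], and a subquadratic one by Ducoffe [Duc21]. Kadria, Roditty, Sidford, Vassilevska Williams, and Zwick found a general trade-off [KRSVZ22]. They then improved it to stretch $2k/3$ in $O((m+kn^{1+2/k})\log n+km)$ expected time for even $k$ [KRSVZ23]. Kadria, Roditty, and Vassilevska Williams [KRV26] covered odd $k$. Kadria [Kad26] derandomized both results, with running time $O((m+n^{1+2/k})k\log n)$.

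For very large stretch, a Monte Carlo algorithm of Yablon [Yab26] is faster. It estimates $g$ within a factor $O(\log n)$ in linear time, but does not output a cycle.

**Our results.** We prove the following two theorems. In both, $G$ is assumed to contain a cycle.

**Theorem 1.** *For every integer $k\ge2$, a simple cycle of length at most $2kg/3$ can be found deterministically in time*
$$O\!\left(m+n^{1+2/k}\cdot\min\left\{k,\left\lceil\frac{\log n}{k}\right\rceil\right\}\right),$$
*where the hidden constant is absolute.*

The time is thus $O(m+n^{1+2/k})$ for constant $k$, and $O(m)$ for $k=\Omega(\log n)$. For example, stretch $4/3$ takes $O(n^2)$ time and stretch $2$ takes $O(m+n^{5/3})$ time. For every $k$, we save a factor $k\log n$ over [Kad26] in the first term and at least $\log n$ in the second.

**Theorem 2.** *For every real $\alpha\ge2$, a simple cycle of length at most $\alpha g$ can be found deterministically in time*
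$$O\!\left(\bigl(m+(mn)^{\alpha/(2\alpha-2)}\bigr)\log^2 n\right).$$

Take $\alpha=2k/3$ and $m=n^{1+c/k}$ with $0\le c\le1$. The exponent of $n$ in Theorem 2 is then $1+\frac{3+c}{2k}+O(k^{-2})$. It is below $1+2/k$ exactly when $c<1-6/k$.

| Algorithm | Stretch | Running time | Type |
|---|---|---|---|
| [KRSVZ23, KRV26] | $2k/3$ | $O((m+kn^{1+2/k})\log n+km)$ | Las Vegas |
| [Kad26] | $2k/3$ | $O((m+n^{1+2/k})k\log n)$ | deterministic |
| Theorem 1 | $2k/3$ | $O(m+n^{1+2/k}\min\{k,\lceil(\log n)/k\rceil\})$ | deterministic |
| [Yab26] | $\alpha$ | $O(m^{1+2/(\alpha-1)}n^{1/(\alpha-1)})$ | Monte Carlo, value only |
| Theorem 2 | $\alpha$ | $\tilde O(m+(mn)^{\alpha/(2\alpha-2)})$ | deterministic |

**Techniques.** We keep the hierarchy of Thorup and Zwick [TZ05], the longest-edge case analysis and pivot checks of [KRSVZ23], and the half level of [KRV26]. We also use the doubling quotas of Yan [Yan26], and the truncation at half the best certificate and the degree weights of [Kad26]. We add three ingredients.

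1. *Selection of walks* (Section 4.1). We adapt Eppstein's $k$-shortest-paths structure [Epp98] to non-backtracking walks. It replaces both the cluster searches and the batched ball growth of [Kad26].
2. *Ball growing with potentials* (Section 4.4). For large $k$ we replace the hierarchy by a combination of Awerbuch's ball growing [Awe85] and shifted distances, as used by Miller, Peng, and Xu [MPX13].
3. *Two ball sizes* (Section 4.7). Comparing a large ball at one end of each edge with a small ball at the other end gives Theorem 2.

**Limitations and related work.** We do not obtain $O(m+n^{1+2/k})$ for all $k$ simultaneously: a factor of $O(\sqrt{\log n})$ remains for intermediate $k$. Nor do we improve the worst-case exponent. Doing so would beat the enumeration of two-edge paths for detecting a triangle in a graph with degrees $n^{1/k}$ and no other cycle of at most $2k$ edges.

For sparse graphs, the all-nodes shortest cycle algorithms of [DJVW22] give stretch about $\alpha$ in time about $mn^{1/\alpha}$. Roditty and Trabelsi [RT25] give trade-offs in terms of $m$ for unweighted graphs. For large $\alpha$, Theorem 2 essentially replaces the leading factor $m$ by $\sqrt{mn}$.

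**Organization.** Section 2 collects notation and known tools, and Section 3 outlines the algorithms. Sections 4.1–4.6 prove Theorem 1, and Section 4.7 proves Theorem 2.

## 2 Preliminaries

Logarithms are in base 2. Lengths are added, subtracted, and compared at unit cost. Sections 4.4–4.6, which are not needed for constant $k$, also multiply $O(\log n)$ lengths by rationals to set thresholds.

We assume that $g>0$, since a cycle of zero-length edges can be found in linear time. We assume that $G$ is connected, since joining its components by bridges creates no cycle. We may also assume that $n$ exceeds any absolute constant. We write $\delta$ for distance in $G$, with $\delta(v,\emptyset)=\infty$, and $P(v,a)$ for a shortest path from $v$ to $a$.

**Reduced walks.** A walk is *reduced* if it never follows an edge and then immediately its reverse. Repeatedly cancelling such pairs in a walk $W$ gives a unique reduced walk $[W]$, which is no longer than $W$. We use the following cancellation property.

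> $(\ast)$ If $W_1\ne W_2$ are reduced walks with the same ends, then $[W_1W]\neq[W_2W]$ and $[WW_1]\ne[WW_2]$, whenever these concatenations are defined.

Indeed, concatenating with the reverse of $W$ and reducing recovers $W_1$ and $W_2$. Since $G$ is connected and has a cycle, any two vertices are joined by infinitely many reduced walks.

**Certificates.** A *certificate* of value $U$ is a vertex $a$ such that some two distinct reduced walks from a common vertex to $a$ have total length at most $U$. One of these walks uses an edge $\{x,y\}$ outside a given shortest-path tree of $a$, and then $\delta(a,x)+\ell(x,y)+\delta(y,a)\le U$. So one run of Dijkstra's algorithm extracts a simple cycle of length at most $U$, in $O(m+n\log n)$ time. Our algorithms keep the smallest reported value $U$, initially $\infty$, and extract a cycle only at the end.

Let $\{x,y\}$ be an edge, and let $D$ and $D'$ be the lengths of reduced walks from $x$ and from $y$ to the same vertex $a$. To *check* the edge with $D$ and $D'$ means:

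> if $|D-D'|<\ell(x,y)$, report $a$ as a certificate of value $D+\ell(x,y)+D'$.

The certificate is valid. Prepending the edge to the second walk and reducing gives a walk from $x$ of length $D'\pm\ell(x,y)\ne D$.

**The shortest cycle.** For the analysis, fix a shortest cycle $C$ and a longest edge $e=\{u,u'\}$ of $C$. Put $M=\ell(e)$ and $P=C-e$. Walking along $C$ until length $g/3$ is first reached shows:

> $(\ast\ast)$ If $M\le g/3$, then for every $v\in C$ there is $x\in C$ such that both arcs of $C$ between $v$ and $x$ have length at most $2g/3$.

**Two known tools.**

**Lemma 3 (Heap selection [Fre93, KKZZ19]).** *Consider a possibly infinite heap-ordered tree of bounded degree, in which the children of a node can be generated in $O(1)$ time. Its $b$ smallest nodes can be found deterministically, in no particular order, in $O(b)$ time.*

**Lemma 4 (Dense graphs, cf. [Awe85, KRSVZ22]).** *Let $d>1$. In a loopless multigraph with $n\ge2$ vertices and at least $dn$ edges, a cycle of at most $2\lceil\log_d n\rceil$ edges can be found in linear time.*

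*Proof.* Run breadth-first search from any vertex, and let $B_i$ be the ball of radius $i$. If an edge touching $B_{i-1}$ is a non-tree edge, it closes a cycle of at most $2i$ edges. Otherwise, exactly $|B_i|-1$ edges touch $B_{i-1}$. At the first $i$ with $|B_i|\le d|B_{i-1}|$, delete $B_{i-1}$ and start again. This $i$ is at most $\lceil\log_dn\rceil$. Fewer than $d$ edges are deleted per deleted vertex, so a cycle is found before the graph is exhausted. Every search but the last deletes all the edges it scans. ∎

## 3 Technical overview

**Small $k$.** Given a set $A$ of centers, we want the $b$ nearest centers of every vertex $v$. We instead compute the $b$ shortest reduced walks from $v$ to $A$. If their ends are distinct, they are the nearest centers. Otherwise two of them close a cycle, and the analysis needs no information beyond the radius reached. Reduced walks form an implicit heap, so they can be selected in $O(b)$ time. Each of the $\lceil k/2\rceil$ levels then costs $O(m+n\log n+n^{1+2/k})$.

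**Large $k$.** For $k\ge\sqrt{\log n}$, changing $k$ by a constant changes $n^{2/k}$ by only a constant factor. We can therefore afford rounding, and we work at one distance scale at a time. Ordinary ball growing deletes the inner part of each ball, which may cut the path $P$ before $e$ is examined. We instead raise a potential on the inner part, and delete a vertex only when its potential is large.

**Long edges.** Both algorithms scan the edges several times, so we run them on the $n^{1+2/k}$ shortest edges only. If this misses $C$, then either Lemma 4 gives a good cycle, or $P$ is so short that one coarse search suffices.

**Sparse graphs.** A pivot check looks up a single center for each edge. In a sparse graph we can look up a whole small ball. The analysis may then cut $C$ at a prescribed point instead of at its longest edge.

## 4 Deterministic girth approximation algorithms

### 4.1 Selecting the shortest reduced walks

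**Lemma 5.** *Let $\emptyset\ne A\subseteq V$. After $O(m+n\log n)$ preprocessing time, given $v$ and $b$, the ends and lengths of $b$ shortest reduced walks from $v$ to $A$ can be listed in $O(b)$ time. The walks may pass through $A$, and ties are broken arbitrarily.*

*Proof.* Dijkstra's algorithm with Fibonacci heaps gives a spanning shortest-path forest $F$ in which each tree contains one vertex of $A$, its root. Let $p(x)$ be the root of $x$, and put $h(x)=\delta(x,A)$. A *detour* is an orientation $(y,z)$ of an edge outside $F$. If $p(y)=p(x)$, define
$$c_x(y,z)=\delta_F(x,y)+\ell(y,z)+h(z)-h(x)\ \ge 0 .$$

*Encoding.* A reduced walk inside a tree is a simple path. Hence reduced walks from $z_0=v$ to $A$ correspond bijectively to sequences of detours $(y_1,z_1),\dots,(y_t,z_t)$, with $t\ge0$, such that $p(y_i)=p(z_{i-1})$ and no detour is the reverse of the preceding one. The walk ends at $p(z_t)$ and has length
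$$h(v)+\sum_{i=1}^t c_{z_{i-1}}(y_i,z_i).\tag{1}$$

*Preprocessing.* For each $x$ we build a heap-ordered binary tree $Q_x$ of all detours with tail in the tree of $x$, keyed by $c_x$. We use persistent leftist heaps. A node stores the differences between its children's keys and its own, and the handle of a heap stores the root key. Adding a constant to all keys takes $O(1)$ time. Melding takes $O(\log n)$ time and preserves both inputs, by copying their right spines.

First build, for each $y$, a binary heap $O_y$ of the detours $(y,z)$, with keys $\ell(y,z)+h(z)$. This takes $O(m)$ time in total. For each orientation $(x,y)$ of a forest edge, define $Q_{x\to y}$ by melding $O_y$ with the heaps $Q_{y\to z}$ of all forest neighbors $z\ne x$ of $y$, and then adding $\ell(x,y)$ to all keys. Then $Q_x$ is the meld of $O_x$ and all $Q_{x\to y}$, with $h(x)$ subtracted.

A bottom-up pass computes the heaps directed away from the roots, and a top-down pass computes the others. In the second pass, each vertex forms all prefix and suffix melds of its neighbors' heaps, so omitting one neighbor costs $O(1)$ further melds. There are $O(n)$ melds in total.

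*Queries.* Consider the following implicit tree of sequences, rooted at the empty sequence. A sequence is *invalid* if its last detour reverses the preceding one. A sequence of $t$ detours has two kinds of children:

- if $t\ge1$, replace the last detour by one of its at most two children in $Q_{z_{t-1}}$;
- if the sequence is not invalid, append the root of $Q_{z_t}$.

Every reduced walk from $v$ to $A$ occurs exactly once. The tree is heap-ordered by (1), because all keys $c_x$ are nonnegative. The children of an invalid sequence are valid, so splicing out the invalid sequences leaves a tree of degree at most 6. A node is represented by its value (1), its current heap node, and its preceding detour, and its children are generated from these in $O(1)$ time. Now apply Lemma 3. ∎

### 4.2 Constructing one level

**Lemma 6.** *Let $\emptyset\ne A\subseteq V$, let $q\ge1$, and let $\omega(v)\ge1$ be vertex weights with sum $\omega(V)$. In $O(m+n\log n+q\,\omega(V))$ time, a deterministic algorithm updates $U$ and computes a set $R\subseteq A$ and a ball $L(v)\subseteq A$ for each $v\in V$. For each $a\in L(v)$, it stores the length $D[a,v]$ of a reduced walk from $v$ to $a$. The following hold.*

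- **(L1)** *$|R|\le|A|/(2q)$.*
- **(L2)** *For $v\in V$ and $a\in A$, at most one reduced walk from $v$ to $a$ is shorter than $\min\{\delta(v,R),U/2\}$. If there is one, then $a\in L(v)$ and $D[a,v]$ is its length.*
- **(L3)** *$\sum_v\omega(v)|L(v)|^p=O(q^p\omega(V))$ for $p=1,2$.*

Property (L2) remains true if $U$ later decreases or $R$ grows.

*Proof.* Preprocess $A$ by Lemma 5, and set $R=\emptyset$ and $S_0=V$. While $S_t\neq\emptyset$, round $t$ uses the quota $b_t=2^t\lceil32q\rceil$ and has two steps.

1. For each $v\in S_t$, list $b_t$ shortest reduced walks from $v$ to $A$. Let $L(v)$ be the set of their ends, and let $D[a,v]$ be the least listed length to $a$. For every end that occurs more than once, report the certificate given by its two shortest listed walks, and retire $v$.
2. Put $\tau=b_t\,\omega(S_t)/(8|A|)$. Go once through the centers $a$ that occur in these balls. If the unretired vertices whose balls contain $a$ have total weight at least $\tau$, add $a$ to $R$ and retire them.

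The unretired vertices form $S_{t+1}$.

Round $t$ selects at most $\omega(S_t)/\tau=8|A|/b_t$ centers. Summing over $t$ gives (L1).

After the round, each unretired ball has $b_t$ distinct centers, and each center lies in unretired balls of total weight less than $\tau$. Hence $b_t\,\omega(S_{t+1})\le|A|\tau$, that is, $\omega(S_{t+1})\le\omega(S_t)/8$. It follows that $\sum_t\omega(S_t)b_t^p=O(q^p\omega(V))$ for $p=1,2$, which gives (L3). Using a reusable array indexed by centers, and a list of the balls containing each center, round $t$ takes $O(|S_t|b_t)$ time. This proves the time bound.

For (L2), let $r$ be the largest length in the last list of $v$. If $v$ retired in step 1, then $U\le2r$. If it retired in step 2, then $\delta(v,R)\le r$. So every reduced walk from $v$ to $A$ shorter than $\min\{\delta(v,R),U/2\}$ was listed. Two such walks with the same end would have produced a certificate of value less than $U$, which is impossible. ∎

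### 4.3 Small values of $k$

**Proposition 7.** *For every integer $k\ge2$, stretch $2k/3$ can be achieved deterministically in $O(k(m+n\log n+n^{1+2/k}))$ time.*

**The algorithm.** Put $q=n^{2/k}$, $\kappa=\lceil k/2\rceil$, and $A_0=V$. The other sets $A_i$ are initially empty. For $i=0,\dots,\kappa-1$, if $A_i\ne\emptyset$, do the following.

1. Apply Lemma 6 to $A_i$ with unit weights and parameter $q$. If $k$ is odd and $i=0$, use $\sqrt q$ instead. Call the outputs $A_{i+1}$, $L_i$, and $D_i$. Let $p_i(y)$ be a nearest vertex of $A_i$ to $y$.
2. *Pivot checks.* For every oriented edge $(x,y)$ with $a=p_i(y)\in L_i(x)$, check the edge with $D_i[a,x]$ and $\delta(y,a)$.
3. *Pair checks*, only if $k$ is odd and $i=0$. For every $v$ and every edge $\{x,y\}$ with $x,y\in L_0(v)$, check the edge with $D_0[x,v]$ and $D_0[y,v]$.

In step 2, we load each $L_i(x)$ into an array and scan the edges of $x$. In step 3, we mark the neighbors of each $x$ in an array and scan every ball containing $x$. By (L3), both steps take $O(m+nq)$ time, which gives the stated running time.

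**Analysis.** Let $U$ be the final certificate value. Put $X=V(C)$ if $M\le g/3$, and $X=\{u,u'\}$ otherwise. Define
$$\eta_i=\min\{\delta(X,A_i),\,U/2\}.$$
For $x\in X$, property (L2) of level $i$ applies to all reduced walks from $x$ to $A_i$ that are shorter than $\eta_{i+1}$.

**Lemma 8.** *For $0\le i<\kappa$, we have $\eta_{i+1}\le\eta_i+2g/3$.*

*Proof.* Suppose not. Then $\eta_i<U/2$, so $\eta_i=\delta(v,a)$ for some $v\in X$ and $a=p_i(v)$.

If $M\le g/3$, take $x$ as in $(\ast\ast)$. Follow either arc from $x$ to $v$, continue along $P(v,a)$, and reduce. By $(\ast)$, this gives two distinct reduced walks from $x$ to $a$, both shorter than $\eta_{i+1}$. This contradicts (L2).

If $M>g/3$, let $x$ be the other end of $e$. The walk $W=[P\cdot P(v,a)]$ from $x$ has length at most $g-M+\eta_i<\eta_{i+1}$, so $D_i[a,x]=\ell(W)$. The walk $[e\cdot P(v,a)]$ differs from $W$, so by (L2) its length is at least $\eta_{i+1}$. Therefore
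$$\eta_i\le\delta(x,A_i)\le\ell(W)<\eta_{i+1}\le M+\eta_i .$$
The pivot check of $(x,v)$ thus succeeds and gives $U\le2\eta_i+g$. Then $\eta_{i+1}\le U/2\le\eta_i+g/2$, a contradiction. ∎

**Lemma 9.** *If $k$ is odd, then $\eta_2\le g$.*

*Proof.* Suppose that $\eta_2>g$, so that $U>2g$. Walk along $P$ from $u$, and let $v$ be the last vertex reached within length $g/2$. Since all edges of $P$ have length at most $M$, the rest of $P$ also has length at most $g/2$. Let $s$ and $s'$ be the lengths of the parts of $P$ from $v$ to $u$ and to $u'$. By symmetry, assume $s\ge s'$. The other arc of $C$ from $v$ to $u$ has length $s'+M=g-s\ge s$.

Suppose first that $\delta(v,A_1)>s$. Then (L2) at level 0 gives $D_0[u,v]=s$ and $D_0[u',v]=s'$. Its uniqueness part gives $s'+M>s$. So the pair check of $e$ at $v$ succeeds and $U\le g$, a contradiction.

Hence $\delta(v,A_1)\le s$. Follow either arc from $u$ to $v$, continue to $p_1(v)$, and reduce. This gives two distinct reduced walks, of lengths at most $2s\le g$ and $(g-s)+s=g$. Both are shorter than $\eta_2$, contradicting (L2) at level 1. ∎

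*Proof of Proposition 7.* The parameters of the $\kappa$ levels have product $n$, so $A_\kappa=\emptyset$ by (L1). Hence $\eta_\kappa=U/2$, while $\eta_0=0$. For even $k$, Lemma 8 gives $U/2\le2\kappa g/3=kg/3$. For odd $k$, Lemmas 8 and 9 give $U/2\le g+2(\kappa-2)g/3=kg/3$. ∎

### 4.4 Searching a single scale

**Lemma 10.** *Given $\Delta>0$ and an integer $\beta\ge1$, a deterministic algorithm returns a cycle or nothing in $O(m+\beta2^\beta n)$ time. If $g\le3\Delta/2$ or $g-M\le\Delta$, it returns a cycle of length at most*
$$\left(\frac{2\log n}{\beta}+4\right)\Delta+g .$$

*Proof.* Put
$$j=\beta+5,\qquad d=2^j,\qquad K=\lceil(\log n)/j\rceil,\qquad\theta=\Delta/j,\qquad t_i=i(\Delta+3\theta).$$
Since $(j+5)/j^2\le1/\beta$, we have
$$2t_K+4\theta\le2K(1+5/j)\Delta\le\left(\frac{2\log n}{\beta}+4\right)\Delta.\tag{2}$$
Let $H$ be the spanning subgraph formed by the edges of length at most $\Delta$. If it has at least $dn$ edges, Lemma 4 gives a cycle of length at most $2K\Delta$, and we are done. So assume it has fewer.

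*Potentials.* Each vertex has a nondecreasing potential $\phi(x)$, initially 0, and is *fresh* while $\phi(x)=0$. Vertices will be deleted from $H$. We maintain
$$|\phi(x)-\phi(y)|\le\ell(x,y)\quad\text{for every edge }\{x,y\}\text{ of the current }H.\tag{3}$$
The *key* of a walk $W$ in $H$ that ends at $x$ is $\ell(W)+\phi(x)$. By (3), extending a walk never decreases its key. The edges $(x,y)$ leaving each $x$ are kept sorted by the integer
$$\iota(x,y)=\lfloor\ell(x,y)/\theta\rfloor+\lfloor\phi(y)/\theta\rfloor .$$

*Searches.* A search of radius $t$ from a fresh vertex $s$ first generates the trivial walk. It then processes each generated walk $W$ of key at most $t$. If $W$ ends at $x$, the search scans the edges $(x,y)$ in order while $\ell(W)+\theta\,\iota(x,y)\le t$, and generates each such extension of $W$ that is reduced. Every generated walk has key at most $t+2\theta$.

If two generated walks have the same end, the whole algorithm stops and returns the cycle they close, of length at most $2t+4\theta$. Otherwise the generated walks form a tree, which contains every reduced walk from $s$ in $H$ of key at most $t$. A search takes time linear in the size of its tree.

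*Phases.* While there is a fresh vertex $s$, perform the following phase.

1. Search from $s$ with radii $t_0,t_1,\dots$, obtaining trees with $c_0,c_1,\dots$ vertices. Stop at the first $i\ge1$ with $c_i\le d\,c_{i-1}$. All sizes lie in $[1,n]$, so $i\le K$.
2. Put $r=t_i-\Delta=t_{i-1}+3\theta$. Replace each $\phi(x)$ by $\max\{\phi(x),\,r-\delta_H(s,x)\}$.
3. For every vertex that has just ceased to be fresh, scan its edges in $G$. Record each non-tree edge with both ends in the last tree. Its *value* is its length plus the lengths of the two root paths.
4. Delete from $H$ all vertices of potential greater than $\Delta$.

Step 2 preserves (3), and $s$ ceases to be fresh. If $\phi(x)$ changes, then a shortest path from $s$ to $x$ had key less than $r$, so it is the path to $x$ in the last tree. Thus step 2 can be performed by scanning that tree. At the end we return the fundamental cycle of the record of least value, if any, using the saved parent pointers.

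*Running time.* The sizes $c_0,\dots,c_{i-1}$ grow geometrically, so the searches of a completed phase cost $O(d\,c_{i-1})$. Each of the $c_{i-1}$ vertices $x$ of the preceding tree had
$$\delta_H(s,x)+\phi(x)\le t_{i-1}+2\theta=r-\theta,$$
so its potential rises by at least $\theta$. This happens at most $j+1$ times to a vertex before it is deleted. The completed searches therefore cost $O(jdn)$ in total. An interrupted phase costs $O(n)$.

The edges leaving a vertex are stored in a doubly linked list of nonempty buckets, one for each value of $\iota$. Deleting an edge or increasing its value by one takes $O(1)$ time. Each edge of $H$ needs $O(j)$ time for initialization and at most $j$ increments per orientation, for a total of $O(jdn)$. Finally, step 3 scans each edge of $G$ at most twice overall.

*Correctness.* By (2), we may assume that no search stops the algorithm.

Suppose that $g-M\le\Delta$, so that initially $P\subseteq H$. As long as $u$ and $u'$ are fresh, (3) keeps all potentials on $P$ at most $\Delta$, so no vertex of $P$ is deleted. Consider the first phase in which one of them, say $u$, ceases to be fresh. The tree path $W$ to $u$ has length less than $r$. The walk $[WP]$ to $u'$ had key at most $r+\Delta=t_i$, so it is the tree path to $u'$. By $(\ast)$ it differs from $[We]$, so $e$ is not a tree edge. Step 3 therefore records $e$ with value at most $2r+g$, which suffices by (2).

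Otherwise $g-M>\Delta\ge2g/3$, so $M<g/3$ and initially $C\subseteq H$. Consider the first phase in which a vertex $v$ of $C$ ceases to be fresh, and take $x$ as in $(\ast\ast)$. Extend the tree path of $v$ along either arc to $x$ and reduce. This gives two distinct reduced walks of key at most $r+2g/3\le t_i$. The last search would have stopped the algorithm, a contradiction. ∎

### 4.5 Large values of $k$

We start from a rough estimate, obtained by the standard reduction to minimum degree three.

**Lemma 11.** *In $O(m)$ time we can find a number $\Lambda\le g$ and a cycle of length $O(\Lambda\log n)$.*

*Proof.* We maintain a multigraph whose edges represent internally disjoint paths of $G$. A round first applies the following operations exhaustively: delete a vertex of degree at most one; record and delete a loop; replace a vertex of degree two and its two edges by one edge of their total length. We stop if nothing remains.

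Otherwise, $n'$ vertices and $m'\ge3n'/2$ edges remain. Select the $\lceil5m'/6\rceil\ge5n'/4$ shortest edges, and let $\lambda$ be their largest length. Lemma 4 with $d=5/4$ finds among them a cycle of length $O(\lambda\log n)$, which we record. Keep only the $\lceil5m'/6\rceil-1$ shortest edges and begin the next round.

Each round takes linear time and the sizes decrease geometrically. Let $\Lambda$ be the minimum of all values $\lambda$ and all recorded loop lengths. The best recorded cycle has length $O(\Lambda\log n)$. The cycle $C$ either becomes a recorded loop or loses, in some round, an edge of length at least that round's $\lambda$. Hence $\Lambda\le g$. ∎

**Proposition 12.** *For $k\ge\sqrt{\log n}$, stretch $2k/3$ can be achieved deterministically in $O((m+n^{1+2/k})\lceil(\log n)/k\rceil)$ time.*

*Proof.* Put $I=\lceil2(\log n)/k\rceil$ and $\sigma_i=\frac{4\log n}{3i}$. For $1\le i\le I+2$, let $\mathrm{Test}(i,\lambda)$ run Lemma 10 with $\Delta=2\lambda/3$ and $\beta=i+15$. The test *succeeds* if it returns a cycle of length at most $\sigma_i\lambda$.

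If $g\le\lambda$, the returned cycle has length at most
$$\frac{4\log n}{3}\left(\frac1{i+15}+\frac3{\log n}\right)\lambda\le\sigma_i\lambda .$$
The inequality is equivalent to $i(i+15)\le5\log n$, which holds for large $n$ because $i\le2\sqrt{\log n}+3$. So a failed test proves $g>\lambda$.

We are in *state $i$* if we know a number $\Lambda\le g$ and a cycle of length at most $\sigma_i\Lambda$. Start from Lemma 11. A call $\mathrm{Test}(2,2\Lambda)$ either succeeds and gives state 1, or allows us to double $\Lambda$. So $O(1)$ calls reach state 1.

In state $i<I$, put $\lambda=\frac{i+3}{i+1}\Lambda$ and call $\mathrm{Test}(i+3,\lambda)$. On success, the new cycle has length at most $\sigma_{i+3}\lambda=\sigma_{i+1}\Lambda$. On failure, replace $\Lambda$ by $\lambda$. The old cycle then suffices, since $(i+1)^2\le i(i+3)$ gives $\sigma_i\Lambda\le\sigma_{i+1}\lambda$. Either way we reach state $i+1$.

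In state $I$ our cycle has length at most $\sigma_Ig\le2kg/3$. The total time is $\sum_{i\le I}O(m+i2^in)=O(I(m+n^{1+2/k}))$. ∎

### 4.6 Handling long edges and completing the algorithm

*Proof of Theorem 1.* Put $f=\min\{k,\lceil(\log n)/k\rceil\}$. Use Proposition 7 if $k<\sqrt{\log n}$, in which case $n^{2/k}\ge\log n$. Use Proposition 12 otherwise. This gives a basic algorithm with stretch $2k/3$ and time $O(f(m+n^{1+2/k}))$. It suffices if $k<100$ or $m\le\lceil n^{1+2/k}\rceil$.

Otherwise, use linear-time selection to form the subgraph $G'$ of the $\lceil n^{1+2/k}\rceil$ shortest edges, and let $w$ be their largest length. Return the shortest of the following cycles.

1. The cycle given by Lemma 4 in $G'$ with $d=n^{2/k}$. Its length is at most $(k+1)w$.
2. The output of the basic algorithm on $G'$.
3. The output, if any, of Lemma 10 on $G$ with $\Delta=3w/5$ and $\beta=\lceil1.9(\log n)/k\rceil$.

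Since $\beta2^\beta=O(n^{2/k})$, the total time is $O(m+fn^{1+2/k})$.

Suppose that neither of the first two cycles has length at most $2kg/3$. The first failure gives $g<\frac{3(k+1)}{2k}w\le8w/5$. The second gives $C\not\subseteq G'$, so $w\le M\le g$. Hence $g-M\le\Delta\le3g/5$. By Lemma 10, the third cycle has length at most
$$\left(\frac{2k}{1.9}+4\right)\frac{3g}{5}+g=\left(\frac{12k}{19}+\frac{17}5\right)g\le\frac{2k}{3}g,$$
where the last inequality uses $k\ge100$. ∎

### 4.7 Sparse graphs

**The algorithm.** Put
$$T=\max\{2m,(mn)^{\alpha/(2\alpha-2)}\},\qquad s=\lceil\log(T/m)\rceil,\qquad t=\lceil\log(T/n)\rceil,$$
so that $1\le s\le t$. Let $A_0=V$, and let all other sets $A_j$ be initially empty. These sets need not be nested. For $j=0,\dots,\lfloor\log n\rfloor$, if $A_j\ne\emptyset$, do the following.

1. Apply Lemma 6 to $A_j$ with $q=2^t$ and unit weights. Call the balls and lengths $L$ and $D$, and add the selected centers to $A_{j+t}$.
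2. Apply Lemma 6 to $A_j$ with $q=2^s$ and $\omega(v)=\deg(v)$. Call the balls and lengths $L'$ and $D'$, and add the selected centers to $A_{j+s}$.
3. For every oriented edge $(x,y)$ and every $a\in L(x)\cap L'(y)$, check the edge with $D[a,x]$ and $D'[a,y]$.

By (L1) and induction, $|A_j|\le n/2^j$, so $A_j=\emptyset$ for $j>\log n$.

In step 3, we load $L(x)$ into an array and scan $L'(y)$ for each neighbor $y$ of $x$. By (L3), this costs
$$O\Bigl(\sum_x|L(x)|+\sum_y\deg(y)|L'(y)|\Bigr)=O(n2^t+m2^s)=O(T).$$
The total time is therefore $O((T+n\log n)\log n)$.

**Analysis.** Let $U$ be the final certificate value. Put $\eta_j=\min\{\delta(V(C),A_j),U/2\}$ and $\gamma=g/(s+t)$.

**Lemma 13.** *For every $j\ge0$, either $\eta_{j+t}\le\eta_j+t\gamma$ or $\eta_{j+s}\le\eta_j+s\gamma$.*

*Proof.* Suppose that both fail. Then $U\ge\eta_{j+t}+\eta_{j+s}>2\eta_j+g$. In particular, $\eta_j=\delta(v,a)$ for some $v\in C$ and $a\in A_j$.

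Walk around $C$ from $v$, and let $(x,y)$ be the edge on which the traversed length first exceeds $t\gamma$. Removing this edge splits $C$ into a path $P_x$ from $x$ to $v$ of length at most $t\gamma$, and a path $P_y$ from $y$ to $v$ of length at most $s\gamma$. Put
$$W=[P_x\cdot P(v,a)],\qquad W'=[P_y\cdot P(v,a)].$$
Then $\ell(W)<\eta_{j+t}$ and $\ell(W')<\eta_{j+s}$. By (L2), $D[a,x]=\ell(W)$ and $D'[a,y]=\ell(W')$.

By $(\ast)$, the walk $[(x,y)\cdot W']$ differs from $W$. So (L2) gives $\ell(x,y)+\ell(W')\ge\eta_{j+t}>\ell(W)$. Symmetrically, $\ell(x,y)+\ell(W)>\ell(W')$. The check in step 3 therefore succeeds, and
$$U\le\ell(W)+\ell(x,y)+\ell(W')\le2\eta_j+g,$$
a contradiction. ∎

*Proof of Theorem 2.* Start from $\eta_0=0$, and repeatedly increase the index by $s$ or $t$ as given by Lemma 13. Every index $j$ reached satisfies $\eta_j\le j\gamma$. The first such index above $\log n$ is at most $\log n+t$ and has $\eta_j=U/2$. Hence
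$$U\le\frac{2(\log n+t)}{s+t}\,g .$$
Since $\alpha\ge2$, the choice of $s$, $t$, and $T$ gives
$$\alpha s+(\alpha-2)t\ \ge\ (2\alpha-2)\log T-\alpha\log(mn)+2\log n\ \ge\ 2\log n .$$
Thus $2(\log n+t)\le\alpha(s+t)$, and $U\le\alpha g$. ∎

## References

- [Awe85] B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.
- [DJVW22] M. Dalirrooyfard, C. Jin, V. Vassilevska Williams, N. Wein. Approximation algorithms and hardness for $n$-pairs shortest paths and all-nodes shortest cycles. FOCS 2022. arXiv:2204.03076.
- [Duc21] G. Ducoffe. Faster approximation algorithms for computing shortest cycles on weighted graphs. *SIAM J. Discrete Math.*, 2021.
- [Epp98] D. Eppstein. Finding the $k$ shortest paths. *SIAM J. Comput.*, 1998.
- [Fre93] G. N. Frederickson. An optimal algorithm for selection in a min-heap. *Inf. Comput.*, 1993.
- [Kad26] A. Kadria. Deterministic girth approximation in weighted undirected graphs. arXiv:2610.13452.
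- [KKZZ19] H. Kaplan, L. Kozma, O. Zamir, U. Zwick. Selection from heaps, row-sorted matrices and $X+Y$ using soft heaps. SOSA 2019. arXiv:1802.07041.
- [KRSVZ22] A. Kadria, L. Roditty, A. Sidford, V. Vassilevska Williams, U. Zwick. Algorithmic trade-offs for girth approximation in undirected graphs. SODA 2022.
- [KRSVZ23] A. Kadria, L. Roditty, A. Sidford, V. Vassilevska Williams, U. Zwick. Improved girth approximation in weighted undirected graphs. SODA 2023; *SIAM J. Comput.*, 2026. arXiv:2507.13869.
- [KRV26] A. Kadria, L. Roditty, V. Vassilevska Williams. Tighter bounds for weighted and unweighted shortest cycle approximation. ESA 2026. arXiv:2607.00938.
- [LL09] A. Lingas, E.-M. Lundell. Efficient approximation algorithms for shortest cycles in undirected graphs. *Inf. Process. Lett.*, 2009.
- [MPX13] G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
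- [RT13] L. Roditty, R. Tov. Approximating the girth. *ACM Trans. Algorithms*, 2013.
- [RT25] L. Roditty, P. Trabelsi. New algorithms for girth and cycle detection. arXiv:2507.02061.
- [TZ05] M. Thorup, U. Zwick. Approximate distance oracles. *J. ACM*, 2005.
- [Yab26] E. Yablon. Approximating the girth of an undirected, weighted graph for larger approximation factors. arXiv:2610.23698.
- [Yan26] S. Yan. Lossless derandomization for undirected single-source shortest paths and approximate distance oracles. 2026.
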